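\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak G}
\newcommand{\T}{\mathcal T}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\ld}{\boldsymbol\lambda,\mathbf d}
\newcommand{\St}{{\sf St}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\row}{{\tt row}}
\newcommand{\col}{{\tt col}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}
\pagestyle{plain}
\title{Prism Tableaux and the K-Theory of Alternating Sign Matrix Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Weigandt expressed the multidegree of an alternating sign matrix variety as a sum over minimal prism tableaux. We replace minimality by a local condition and obtain a basis of the coordinate ring, hence a formula for the whole equivariant K-class. For permutations we give a cancellation-free prism formula for double Grothendieck polynomials. We also compute the Hilbert series of the Ext modules, which characterizes the Cohen--Macaulay alternating sign matrix varieties and proves a conjecture of Axelrod-Freed, Hao, Kendall, Klein, and Luo. Finally, we show that the codimension of these varieties is NP-hard to compute and that a coefficient of the K-class is GapP-complete. So, under standard hypotheses, neither the minimality in Weigandt's rule nor the cancellation in ours can be avoided in general.
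\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An {\bf alternating sign matrix} (ASM) is a square integer matrix in which every row and column has all partial sums in $\{0,1\}$ and total $1$. Write ${\sf ASM}(n)$ for those of size $n$. The {\bf corner sum} $r_A(i,j)$ adds up the entries of $A$ in its first $i$ rows and $j$ columns. Setting $A\leq B$ when $r_A\geq r_B$ makes ${\sf ASM}(n)$ a lattice, which extends Bruhat order on the symmetric group $\Sn$ \cite{LS}.

Let $\Bbbk$ be a field, $Z=(z_{ij})$ a generic $n\times n$ matrix, and $S=\Bbbk[Z]$. The {\bf ASM ideal} $I_A$ is generated by the minors of size $r_A(i,j)+1$ in the northwest $i\times j$ submatrix of $Z$, for all $i$ and $j$. It defines the {\bf ASM variety} $X_A$, whose codimension is
\[{\tt deg}(A)=\min\{\ell(w):w\in\Sn,\ w\geq A\}\]
\cite{Wei}. Grade $S$ by $\mathbb Z^{2n}$, giving $z_{ij}$ the weight $t_{ij}=\sigma_i\tau_j$. The {\bf K-polynomial} of a finitely generated graded module is its Hilbert series multiplied by $\prod(1-t_{ij})$. Substituting $\sigma_i=1-x_i$ and $\tau_j=1-y_j$ in the K-polynomial of $S/I_A$ gives the {\bf double ASM Grothendieck polynomial} $\G_A(\mathbf x;\mathbf y)$ of L.~Escobar, P.~Klein, and A.~Weigandt \cite{EKW}. For $w\in\Sn$ this is the usual double Grothendieck polynomial \cite{KM05}. The lowest degree part of $\G_A(\mathbf x;\mathbf 0)$ is the {\bf multidegree} $\mathcal C(X_A;\mathbf x)$.

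\emph{Prism tableaux} were introduced by A.~Weigandt and A.~Yong \cite{WY}. A prism tableau of type $(\ld)$ is an overlay of reverse semistandard tableaux of shapes $\lambda^{(1)},\ldots,\lambda^{(k)}$, one of each color. The type determines an ASM $A_{\ld}$, and every ASM occurs. The main theorem of \cite{Wei} states that
\begin{equation}\label{eqn:wei}
\mathcal C(X_{A_{\ld}};\mathbf x)=\sum_{\T\in{\tt Prism}(\ld)}{\tt wt}(\T),
\end{equation}
where ${\tt Prism}(\ld)$ consists of the \emph{minimal} prism tableaux without \emph{unstable triples}. This rule sees only the components of $X_A$ of largest dimension. It is also not local, since minimality compares a tableau with all the others. Escobar, Klein, and Weigandt later found divided difference recurrences for $\G_A$ \cite{EKW}. We know of no earlier prism formula for its higher terms.

A label $t$ in the box $(a,b)$ {\bf marks} the cell $(t,a+b-t)$. Let $P_\T$ be the set of cells marked by $\T$. Let $U(\T)$ be the set of cells that an individual label could mark after being increased, the other labels staying fixed and the result being a prism tableau. Define $L(\T)$ in the same way by decreasing a label. Call $\T$ {\bf stable} if $U(\T)\cap P_\T=\emptyset$. Full definitions are in Section~\ref{subsect:prism}. Put $\xi_{ij}=x_i+y_j-x_iy_j$. For a set of cells $P$, we write $\mathbf z^P$, $\xi^P$, and $(1-\xi)^P$ for the corresponding products over $P$.

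\begin{theorem}\label{thm:main}
Let $A=A_{\ld}$. The monomials $\mathbf z^{U(\T)}m$, where $\T$ is a stable prism tableau of type $(\ld)$ and $m$ is a monomial in $\{z_{ij}:(i,j)\notin P_\T\}$, are distinct and form a basis of $S/I_A$. Consequently,
\begin{equation}\label{eqn:main}
\G_A(\mathbf x;\mathbf y)=\sum_{\T\ \rm stable}\xi^{P_\T}(1-\xi)^{U(\T)}.
\end{equation}
\end{theorem}

Taking the lowest degree part of (\ref{eqn:main}) at $\mathbf y=\mathbf 0$ recovers (\ref{eqn:wei}). The terms of (\ref{eqn:main}) may cancel. For permutations we remove the cancellation, using the \emph{parabolic} prism tableaux ${\tt Prism}_P(w)$ of \cite{Wei}. Call $\T$ {\bf saturated} if no color can be extended by one box using a label that already appears on the antidiagonal of that box.

\begin{theorem}\label{thm:perm}
Let $w\in\Sn$.
\begin{enumerate}
\item ${\tt Prism}_P(w)$ is the set of stable, saturated prism tableaux of the parabolic type of $w$.
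\item $\displaystyle\G_w(\mathbf x;\mathbf y)=\sum_{\T\in{\tt Prism}_P(w)}\xi^{P_\T}(1-\xi)^{L(\T)}$.
\end{enumerate}
Every term of degree $m$ in the expansion of {\rm (2)} has sign $(-1)^{m-\ell(w)}$.
\end{theorem}

With a single color, these two formulas are forms of the set-valued tableau rule of A.~Buch \cite{Buch}; compare the shelling formula of A.~Knutson, E.~Miller, and A.~Yong \cite{KMY}.

For general $A$, the signs can be controlled by separating homological degrees. Let $\mathfrak E^i_A$ be the K-polynomial of $\Ext^i_S(S/I_A,S)$, evaluated at $\sigma_a=(1-x_a)^{-1}$ and $\tau_b=(1-y_b)^{-1}$. Dualizing a free resolution gives $\G_A=\sum_i(-1)^i\mathfrak E^i_A$. For $w\geq A$, let $[A,w)$ be the poset $\{v\in\Sn:A\leq v<w\}$, and set
\[h_i(A,w)=\dim_\Bbbk\widetilde H_{\ell(w)-i-1}([A,w);\Bbbk).\]
Here the empty poset has one-dimensional homology in degree $-1$.

\begin{theorem}\label{thm:ext}
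$\displaystyle\mathfrak E^i_A=\sum_{w\geq A}(-1)^{\ell(w)}h_i(A,w)\,\G_w$.
\end{theorem}

Substituting Theorem~\ref{thm:perm} gives a sum in which all terms of a given degree have the same sign. The model for Theorem~\ref{thm:ext} is the general decomposition of local cohomology over a poset due to M.~Brun, W.~Bruns, and T.~R\"omer \cite{BBR}. We give a direct proof for Bruhat order, based on \cite{KM04} and \cite{CV}.

\begin{corollary}\label{cor:CM}
\begin{enumerate}
\item The projective dimension of $S/I_A$ is the largest $i$, and its regularity is the largest $\deg\G_w(\mathbf x;\mathbf 0)-i$, over all $(i,w)$ with $h_i(A,w)\neq0$.
\item $X_A$ is Cohen--Macaulay if and only if $\{w\in\Sn:w\geq A\}$ is a Cohen--Macaulay poset over $\Bbbk$.
\item $X_{A_1\oplus A_2}$ is Cohen--Macaulay if and only if both $X_{A_1}$ and $X_{A_2}$ are.
\end{enumerate}
\end{corollary}

For permutations, the regularity is due to O.~Pechenik, D.~Speyer, and A.~Weigandt \cite{PSW}, who also compute $\deg\G_w(\mathbf x;\mathbf 0)$. C.~Defant \cite{Def} proved a sufficient condition for $X_A$ to be Cohen--Macaulay, and records the general characterization as open. Part (3) was conjectured by I.~Axelrod-Freed, H.~Hao, M.~Kendall, P.~Klein, and Y.~Luo \cite{AHKKL}, who proved one implication.

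One would most like a rule that is both local and cancellation-free for every ASM. The last theorem shows that this is too much to ask. As usual, $\#{\sf P}$ is the class of functions counting objects of polynomial size that can be recognized in polynomial time, and ${\sf GapP}$ is the class of differences of two such functions. The input $A$ is given as a matrix.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item Deciding whether ${\rm codim}(X_A)\leq k$ is ${\sf NP}$-complete. The coefficients of $\mathcal C(X_A;\mathbf x)$ are not given by a $\#{\sf P}$ function unless ${\sf NP}={\sf coNP}$.
\item The coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ in $\G_A(\mathbf x;\mathbf 0)$ is a ${\sf GapP}$-complete function of $A$. Its absolute value is not in $\#{\sf P}$ unless the polynomial hierarchy collapses to its second level.
\end{enumerate}
\end{theorem}

Under these hypotheses, no efficiently checkable condition can replace minimality in (\ref{eqn:wei}), and no efficiently checkable rule can remove the cancellation from (\ref{eqn:main}). Part (1) also shows that the length of a shortest saturated chain from the identity to $A$ in ASM weak order is ${\sf NP}$-hard to compute, since it equals ${\rm codim}(X_A)$ \cite{EKW}.

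\section{Prism tableaux and plus diagrams}

\subsection{Preliminaries on ASMs}\label{subsect:asm}

The following facts are in \cite{LS} and \cite[Section~3]{Wei}. The corner sum function of a join is the entrywise minimum of the corner sum functions. Every ASM is a join of permutations. For $\max(0,i+j-n)\leq r<\min(i,j)$ there is a permutation $[i,j,r]_b$ such that
\[[i,j,r]_b\leq A\quad\text{if and only if}\quad r_A(i,j)\leq r.\]
For $u,v\in\Sn$, we have $u\leq v$ if and only if $r_v\leq r_u$ on the {\bf essential set} $\mathcal Ess(u)$. If $(i,j)\in\mathcal Ess(u)$, then $i$ is a descent of $u$ and $j$ is a descent of $u^{-1}$.

Write $[d]=\{1,\ldots,d\}$ and $v[d]=\{v(1),\ldots,v(d)\}$. If $v[d]=\{m_1<\cdots<m_d\}$, define the partition
\[\lambda^{(v,d)}=(m_d-d,\ldots,m_1-1).\]
For $\lambda\subseteq d\times(n-d)$, let $[\lambda,d]_g$ be the permutation $u$ with $\lambda^{(u,d)}=\lambda$ and no descent other than $d$. The tableau criterion \cite[Theorem~2.6.3]{BB} gives
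\begin{equation}\label{eqn:crit}
v\geq[\lambda,d]_g\quad\text{if and only if}\quad\lambda\subseteq\lambda^{(v,d)}.
\end{equation}

\subsection{Subword complexes}

Let $s_k=(k,k+1)$, and let $s_k*v$ be the longer of $v$ and $s_kv$. The {\bf Demazure product} of a word $Q=(s_{k_1},\ldots,s_{k_m})$ is $\delta(Q)=s_{k_1}*(\cdots*(s_{k_m}*{\rm id}))$. Define a simplicial complex on the positions of $Q$ by
\[\Delta(Q,A)=\{F:\delta(Q-F)\geq A\}.\]

\begin{proposition}[\cite{KM04}]\label{prop:KM}
Let $v\in\Sn$. Then $\delta(Q)\geq v$ if and only if $Q$ contains a reduced word for $v$. In that case $\Delta(Q,v)$ has dimension $|Q|-\ell(v)-1$. It is a sphere if $\delta(Q)=v$ and a ball otherwise.
\end{proposition}

We use matrix coordinates. The $k$th {\bf antidiagonal} is $\{(i,j):i+j-1=k\}$, and the {\bf staircase} $\St$ is the union of the first $n-1$ antidiagonals. A {\bf plus diagram} is a subset of $\St$, and its elements are {\bf pluses}. The {\bf reading order} $\prec$ runs through the rows from bottom to top, and through each row from left to right. Give each cell of the $k$th antidiagonal the letter $s_k$. The word of a plus diagram $P$ lists its letters in the reverse of reading order. So $\delta(P)$ is computed by reading $P$ and applying $v\mapsto s_k*v$ at each plus. The word of $\St$ is a reduced word for the longest permutation $w_0$.

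\begin{proposition}[{\cite{Knu09a}, \cite[Proposition~1.3]{Wei}}]\label{prop:grobner}
For an antidiagonal term order, ${\tt init}(I_A)$ is square-free. A monomial lies outside ${\tt init}(I_A)$ if and only if $\delta(P)\geq A$, where $P$ is the set of cells of $\St$ whose variables do not divide it.
\end{proposition}

In \cite{Wei} this is stated for the full $n\times n$ grid. Cells outside $\St$ are cone points, since their letters occur in no reduced word of an element of $\Sn$. We also use the pipe dream formula \cite{FK,KM04,KM05}:
\begin{equation}\label{eqn:pipe}
\G_w=\sum_{P:\,\delta(P)=w}(-1)^{|P|-\ell(w)}\xi^P.
\end{equation}

\subsection{Prism tableaux}\label{subsect:prism}

Identify $\lambda\subseteq d\times(n-d)$ with the set of boxes
\[\{(a,b):a\in[d],\ 1\leq b\leq\lambda_{d-a+1}\}.\]
Let ${\tt RSSYT}(\lambda,d)$ be the set of fillings of these boxes by labels in $[d]$ that weakly decrease to the right and strictly increase downward. A label in row $a$ is at most $a$. So each box $\mathsf b=(a,b)$ of $T\in{\tt RSSYT}(\lambda,d)$ marks a cell
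\[p_T(\mathsf b)=(T_{ab},\,a+b-T_{ab})\in\St\]
on its own antidiagonal. Labels on one antidiagonal of $T$ are distinct, so $p_T$ is injective. Write $P_T$ for its image.

Let $U(T)$ be the set of cells $(t,a+b-t)$ such that $t>T_{ab}$ and replacing $T_{ab}$ by $t$ gives an element of ${\tt RSSYT}(\lambda,d)$. Define $L(T)$ likewise with $t<T_{ab}$.

The {\bf predecessors} of $(a,b)$ are $(a,b-1)$, if $b>1$, and $(a+1,b)$, if $a<d$. The row and column inequalities say exactly that
\begin{equation}\label{eqn:order}
p_T(\mathsf b')\prec p_T(\mathsf b)\quad\text{whenever $\mathsf b'$ is a predecessor of $\mathsf b$.}
\end{equation}
Conversely, suppose each box is assigned a cell of $\St$ on its antidiagonal so that (\ref{eqn:order}) holds. Then the assignment comes from a tableau. The labels are at most $d$ because the label of $(d,1)$ is.

\begin{definition}
Let $\boldsymbol\lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ and $\mathbf d=(d_1,\ldots,d_k)$, with $\lambda^{(c)}\subseteq d_c\times(n-d_c)$. Set
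\[A_{\ld}=[\lambda^{(1)},d_1]_g\vee\cdots\vee[\lambda^{(k)},d_k]_g.\]
A {\bf prism tableau} of type $(\ld)$ is a tuple $\T=(T^{(1)},\ldots,T^{(k)})$ with $T^{(c)}\in{\tt RSSYT}(\lambda^{(c)},d_c)$. The index $c$ is the {\bf color}. The sets $P_\T$, $U(\T)$, and $L(\T)$ are the unions of the corresponding sets over all colors.
\end{definition}

So $\T$ is stable when no label can be increased to a value that already occurs on its antidiagonal.

We recall the terms in (\ref{eqn:wei}). The weight is ${\tt wt}(\T)=\prod_{(i,j)\in P_\T}x_i$. A tableau is {\bf minimal} if $|P_\T|$ is least possible for its type. An {\bf unstable triple} consists of labels $t,t,t'$ on one antidiagonal, with $t<t'$, such that one of the copies of $t$ can be replaced by $t'$.

\subsection{Greedy tableaux}

Fix $d$ and a plus diagram $P$. A box in the first $d$ rows is {\bf addable} to a shape if it lies outside the shape and its predecessors lie inside. A box of the shape is {\bf removable} if it is the predecessor of no box of the shape. Each antidiagonal has at most one addable box.

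Start with the empty tableau and read $P$. At a plus in row $t$, add the addable box on its antidiagonal, if there is one, and label it $t$. By (\ref{eqn:order}) the result is a tableau. We call it the {\bf greedy tableau} $G_d(P)$.

\begin{lemma}\label{lemma:shape}
The shape of $G_d(P)$ is $\lambda^{(\delta(P),d)}$. Moreover, $\lambda^{(v,d)}$ has a removable box on the $k$th antidiagonal if and only if $k\notin v[d]$ and $k+1\in v[d]$.
\end{lemma}
\begin{proof}
Write $v[d]=\{m_1<\cdots<m_d\}$, so that row $a$ of $\lambda^{(v,d)}$ has $m_a-a$ boxes. The first box beyond row $a$ lies on antidiagonal $m_a$, and it is addable exactly when $m_a+1\notin v[d]$. Row $a$ ends in a removable box exactly when $m_a>1$ and $m_a-1\notin v[d]$, and that box lies on antidiagonal $m_a-1$. This proves the second claim.

If $k\in v[d]$ and $k+1\notin v[d]$, then $(s_k*v)[d]$ is obtained from $v[d]$ by replacing $k$ with $k+1$. Otherwise $(s_k*v)[d]=v[d]$. So $v\mapsto s_k*v$ adds the addable box on antidiagonal $k$, if there is one. The first claim follows by induction on $|P|$.
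\end{proof}

\begin{lemma}\label{lemma:greedy}
We have $\delta(P)\geq[\lambda,d]_g$ if and only if $P_T\subseteq P$ for some $T\in{\tt RSSYT}(\lambda,d)$. In that case, exactly one $T$ satisfies
\begin{equation}\label{eqn:interval}
P_T\subseteq P\quad\text{and}\quad U(T)\cap P=\emptyset,
\end{equation}
namely the restriction of $G_d(P)$ to $\lambda$.
\end{lemma}
\begin{proof}
On a fixed antidiagonal, larger labels mark earlier cells. By (\ref{eqn:order}), condition (\ref{eqn:interval}) therefore says the following: for each box $\mathsf b$, the cell $p_T(\mathsf b)$ is the first plus on the antidiagonal of $\mathsf b$ that comes after the cells marked by the predecessors of $\mathsf b$. This is the rule by which $G_d(P)$ fills $\mathsf b$. By induction on boxes, $T$ satisfies (\ref{eqn:interval}) if and only if it is a restriction of $G_d(P)$. By Lemma~\ref{lemma:shape} and (\ref{eqn:crit}), a restriction of shape $\lambda$ exists if and only if $\delta(P)\geq[\lambda,d]_g$.

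Finally, suppose only that $P_T\subseteq P$. As long as $U(T)$ meets $P$, we can increase a label while keeping $P_T\subseteq P$. This process ends at a tableau satisfying (\ref{eqn:interval}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A=A_{\ld}$. For a facet of $\Delta(\St,A)$, Weigandt selects the largest prism tableau that maps to it \cite[Section~4.3]{Wei}. The next statement extends this idea to all faces.

\begin{proposition}\label{prop:partition}
The set $\{P\subseteq\St:\delta(P)\geq A\}$ is the disjoint union, over stable $\T$ of type $(\ld)$, of the intervals
\[\{P:P_\T\subseteq P\subseteq\St-U(\T)\}.\]
\end{proposition}
\begin{proof}
We have $\delta(P)\geq A$ if and only if $\delta(P)\geq[\lambda^{(c)},d_c]_g$ for all $c$. Also, $P$ lies in the interval of $\T$ if and only if every $T^{(c)}$ satisfies (\ref{eqn:interval}). By Lemma~\ref{lemma:greedy}, there is exactly one such $\T$ when $\delta(P)\geq A$, and there is none otherwise. The interval of $\T$ is nonempty exactly when $\T$ is stable.
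\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a monomial, and let $P$ be the set of cells of $\St$ whose variables do not divide it. For stable $\T$, the monomial has the form $\mathbf z^{U(\T)}m$ of the theorem exactly when $P$ lies in the interval of $\T$. By Propositions~\ref{prop:grobner} and~\ref{prop:partition}, the theorem lists each monomial outside ${\tt init}(I_A)$ once. These monomials form a basis of $S/I_A$. Hence the Hilbert series is
\[\sum_{\T\ \rm stable}\ \prod_{p\in U(\T)}t_p\prod_{p\in[n]^2-P_\T}(1-t_p)^{-1}.\]
Multiplying by $\prod_p(1-t_p)$ and substituting $t_p=1-\xi_p$ gives (\ref{eqn:main}).
\end{proof}

The following lemma identifies the lowest degree part of (\ref{eqn:main}) with (\ref{eqn:wei}).

\begin{lemma}\label{lemma:minimal}
${\tt Prism}(\ld)$ is the set of stable $\T$ with $|P_\T|={\tt deg}(A)$. No prism tableau has smaller $|P_\T|$.
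\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:greedy}, every $\T$ has $\delta(P_\T)\geq A$, so $|P_\T|\geq{\tt deg}(A)$. Choose $w\geq A$ of length ${\tt deg}(A)$, and a plus diagram $R$ whose word is a reduced word for $w$. Proposition~\ref{prop:partition} gives $\T$ with $P_\T\subseteq R$. So the minimum of $|P_\T|$ is ${\tt deg}(A)$.

A stable tableau has no unstable triple. Conversely, suppose $\T$ is minimal and not stable. Then some label $t$ can be increased to a value $t'$ already on its antidiagonal. This change cannot shrink $P_\T$, so a second copy of $t$ lies on that antidiagonal. The three labels form an unstable triple.
\end{proof}

\begin{example}\label{ex:running}
Let $\boldsymbol\lambda=((2),(2))$ and $\mathbf d=(1,2)$. As computed in \cite{Wei}, $X_A=X_{4123}\cup X_{3412}$. The first color must be $1\,1$. There are three choices for the second color, and all give stable tableaux. We abbreviate $(i,j)$ to $ij$.
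\begin{center}
\begin{tabular}{|c|c|c|}\hline
$T^{(2)}$ & $P_\T$ & $U(\T)$\\ \hline
$1\,1$ & $11,12,13$ & $21$\\ \hline
$2\,1$ & $11,12,13,21$ & $22$\\ \hline
$2\,2$ & $11,12,21,22$ & $\emptyset$\\ \hline
\end{tabular}
\end{center}
Therefore
\[\G_A(\mathbf x;\mathbf 0)=x_1^3(1-x_2)+x_1^3x_2(1-x_2)+x_1^2x_2^2=x_1^3+x_1^2x_2^2-x_1^3x_2^2.\]
Only the first tableau contributes to (\ref{eqn:wei}).\qed
\end{example}

\section{Grothendieck polynomials of permutations}

Fix $w\in\Sn$ with descents $d_1<\cdots<d_k$. Its {\bf parabolic type} is the pair $(\ld)$ with $\lambda^{(c)}=\lambda^{(w,d_c)}$. Then $A_{\ld}=w$ and ${\tt Prism}_P(w)={\tt Prism}(\ld)$ \cite[Section~2.3]{Wei}.

The descents cut $[n]$ into {\bf blocks} of consecutive positions. Let $\mathcal W$ be the set of permutations that increase on each block. An element $v\in\mathcal W$ is determined by the sets $v[d_1],\ldots,v[d_k]$.

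\subsection{Saturated tableaux}

\begin{lemma}\label{lemma:reduced}
Let $R$ be a plus diagram in which each plus adds a box to at least one of $G_{d_1}(R),\ldots,G_{d_k}(R)$. Then the word of $R$ is reduced, and every Demazure product met while reading $R$ lies in $\mathcal W$.
\end{lemma}
\begin{proof}
Suppose the product so far is $v\in\mathcal W$, and the next plus has letter $s_j$. By the proof of Lemma~\ref{lemma:shape}, $j\in v[d_c]$ and $j+1\notin v[d_c]$ for some $c$. So $j$ occurs in an earlier block of $v$ than $j+1$. Exchanging these two values increases the length and keeps each block increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(1)]
Let $\T$ be stable and put $R=P_\T$. By Lemma~\ref{lemma:greedy}, $T^{(c)}$ is a restriction of $G_{d_c}(R)$. If it is a proper restriction, then one more box of $G_{d_c}(R)$ extends it, so $\T$ is not saturated. Conversely, suppose $T^{(c)}$ can be extended by a box marking a cell of $R$. Then Lemmas~\ref{lemma:shape} and~\ref{lemma:greedy} show that $G_{d_c}(R)$ contains the larger shape. So $\T$ is saturated exactly when $T^{(c)}=G_{d_c}(R)$ for all $c$. By Lemma~\ref{lemma:shape}, this is equivalent to
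\begin{equation}\label{eqn:sat}
\delta(R)[d_c]=w[d_c]\quad\text{for all }c.
\end{equation}

If $|R|=\ell(w)$, then $\delta(R)\geq w$ forces $\delta(R)=w$, and (\ref{eqn:sat}) holds. Conversely, assume (\ref{eqn:sat}). Each plus of $R$ is marked by some $T^{(c)}=G_{d_c}(R)$. By Lemma~\ref{lemma:reduced}, the word of $R$ is reduced and $\delta(R)\in\mathcal W$. Then (\ref{eqn:sat}) gives $\delta(R)=w$, so $|R|=\ell(w)$. Now apply Lemma~\ref{lemma:minimal}.
\end{proof}

\subsection{Absorbed cells}

Let $R$ be a plus diagram whose word is a reduced word for $w$. For $p\in\St$, let $v_p$ be the Demazure product of the pluses of $R$ that come strictly before $p$. If $p$ has letter $s_j$, say that $p$ is {\bf absorbed} by $R$ when $s_j*v_p=v_p$. No plus of $R$ is absorbed.

Given $P$ with $\delta(P)=w$, keep only those pluses at which the running product changes. This gives a reduced $R$, and every discarded plus is absorbed by $R$. Conversely, adding absorbed cells to $R$ changes none of the running products. So each such $P$ is uniquely $R\cup E$, where $R$ is reduced and $E$ is a set of cells absorbed by $R$. This grouping is due to Knutson and Miller \cite{KM04}. The point is that it can be read from the tableau.

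\begin{proposition}\label{prop:absorb}
If $\T\in{\tt Prism}_P(w)$, then $L(\T)$ is the set of cells absorbed by $P_\T$.
\end{proposition}
\begin{proof}
Let $R=P_\T$, and let $p$ lie on antidiagonal $j$. We saw above that $T^{(c)}=G_{d_c}(R)$ for all $c$, and that Lemma~\ref{lemma:reduced} applies to $R$. So $v_p\in\mathcal W$.

The cell $p$ is absorbed if and only if $j+1$ precedes $j$ in $v_p$. Since the blocks of $v_p$ increase, this happens if and only if $j+1\in v_p[d_c]$ and $j\notin v_p[d_c]$ for some $c$. By Lemma~\ref{lemma:shape}, that means $\lambda^{(v_p,d_c)}$ has a removable box $\mathsf b$ on antidiagonal $j$.

Now $\lambda^{(v_p,d_c)}$ consists of the boxes of $T^{(c)}$ that mark cells before $p$. Thus $\mathsf b$ is removable from it exactly when $\mathsf b$ marks a cell before $p$, while every box of $T^{(c)}$ having $\mathsf b$ as a predecessor marks a cell after $p$. By (\ref{eqn:order}), this says that the label of $\mathsf b$ can be decreased so as to mark $p$.
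\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(2)]
By Proposition~\ref{prop:partition} and Lemma~\ref{lemma:minimal}, $\T\mapsto P_\T$ is a bijection from ${\tt Prism}_P(w)$ to the reduced plus diagrams of $w$. By Proposition~\ref{prop:absorb}, equation (\ref{eqn:pipe}) becomes
\[\G_w=\sum_{\T\in{\tt Prism}_P(w)}\ \sum_{E\subseteq L(\T)}(-1)^{|E|}\xi^{P_\T\cup E}.\]
This is the stated formula. Each cell of $E$, and each choice of the term $-x_iy_j$ from a factor $\xi_{ij}$, raises the degree by one and changes the sign. The claim about signs follows.
\end{proof}

\begin{example}
Let $w=1432$, so $\boldsymbol\lambda=((2),(1,1))$ and $\mathbf d=(2,3)$. We list the row $T^{(1)}$ from left to right and the column $T^{(2)}$ from top to bottom.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$T^{(1)}$ & $2\,2$ & $2\,1$ & $1\,1$ & $2\,2$ & $1\,1$\\ \hline
$T^{(2)}$ & $2\,3$ & $2\,3$ & $1\,3$ & $1\,2$ & $1\,2$\\ \hline
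$P_\T$ & $21,22,31$ & $13,21,31$ & $12,13,31$ & $12,21,22$ & $12,13,22$\\ \hline
$L(\T)$ & $12,13$ & $12$ & $22$ & $13$ & $\emptyset$\\ \hline
\end{tabular}
\end{center}
These five tableaux account for all $4+2+2+2+1=11$ terms of (\ref{eqn:pipe}).\qed
\end{example}

\section{Ext modules of ASM varieties}

\subsection{Homology of subword complexes}

All homology in this section is reduced, with coefficients in $\Bbbk$.

\begin{lemma}\label{lemma:link}
If $Q$ is a word in $s_1,\ldots,s_{n-1}$ with $\delta(Q)=w\geq A$, then
\[\dim\widetilde H_{|Q|-i-1}(\Delta(Q,A))=h_i(A,w).\]
\end{lemma}
\begin{proof}
Let $\Sigma=\Delta(Q,w)$. By Proposition~\ref{prop:KM}, this is a sphere of dimension $|Q|-\ell(w)-1$, and $\Delta(Q,v)$ is acyclic for $v<w$. Put $V_0=[A,w)\cup\{w\}$. For a nonempty upper set $V$ of $V_0$, define
\[\Delta_V=\{F:\delta(Q-F)\in V\},\]
and let $K_V$ be the join of $\Sigma$ with the order complex of $V-\{w\}$. Both $V\mapsto\Delta_V$ and $V\mapsto K_V$ preserve unions and intersections.

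We define a map $f$ from the augmented chain complex of $K_{V_0}$ to that of $\Delta_{V_0}$, by induction on dimension. Let $f$ be the identity on $\Sigma$. Any other simplex $\sigma$ of $K_{V_0}$ involves a nonempty chain of $[A,w)$; let $v$ be its least element. Inductively, $f(\partial\sigma)$ is a cycle in $\Delta(Q,v)$. Choose $f(\sigma)$ in $\Delta(Q,v)$ with this boundary. Then $f$ carries $K_V$ into $\Delta_V$ for each $V$.

We claim that $f:K_V\to\Delta_V$ is an isomorphism on homology, and induct on $|V|$. If $V=\{w\}$, then $f$ is the identity. If $V=[v,w]$ with $v<w$, both complexes are acyclic. Otherwise, choose a minimal element $v$ of $V$ and write $V=[v,w]\cup(V-\{v\})$. These two upper sets and their intersection are nonempty and smaller than $V$. The claim follows from the Mayer--Vietoris sequence and the five lemma.

Finally, $\Delta_{V_0}=\Delta(Q,A)$, and joining with $\Sigma$ shifts homology up by $|Q|-\ell(w)$.
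\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

A.~Conca and M.~Varbaro \cite{CV} proved that if a homogeneous ideal $I$ has a square-free initial ideal, then $S/I$ and $S/{\tt init}(I)$ have local cohomology modules with the same $\mathbb Z$-graded Hilbert functions. By local duality the same holds for the modules $\Ext^i_S(-,S)$. In each $\mathbb Z^{2n}$-degree, the dimension of $\Ext^i$ can only increase on passing to the initial ideal, by semicontinuity. So equality in each total degree forces equality in each $\mathbb Z^{2n}$-degree. We may therefore replace $I_A$ by ${\tt init}(I_A)$.

Let $\Delta$ be the Stanley--Reisner complex of ${\tt init}(I_A)$, on the vertex set $[n]^2$. Hochster's formula \cite[Theorem~13.13]{MS} and local duality give the Hilbert series of $\Ext^i_S(\Bbbk[\Delta],S)$ as
\begin{equation}\label{eqn:hochster}
\sum_P\dim\widetilde H_{|P|-i-1}\bigl({\rm link}_\Delta([n]^2-P)\bigr)\prod_{p\in P}t_p^{-1}\prod_{p\notin P}(1-t_p)^{-1},
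\end{equation}
where $P$ runs over the complements of faces. If $P\not\subseteq\St$, the link is a cone and contributes nothing. If $P\subseteq\St$, the link is $\Delta(P,A)$ by Proposition~\ref{prop:grobner}. By Lemma~\ref{lemma:link}, the coefficient in (\ref{eqn:hochster}) is then $h_i(A,\delta(P))$. So the K-polynomial is
\[\sum_{P:\,\delta(P)\geq A}h_i(A,\delta(P))\prod_{p\in P}(t_p^{-1}-1).\]
The substitution defining $\mathfrak E^i_A$ sends $t_p^{-1}-1$ to $-\xi_p$. Group the terms according to $w=\delta(P)$ and apply (\ref{eqn:pipe}).\qed

\subsection{Proof of Corollary~\ref{cor:CM}}

\noindent(1) The terms of (\ref{eqn:hochster}) are nonnegative. So $\Ext^i_S(S/I_A,S)\neq0$ exactly when some $h_i(A,w)\neq0$. Its least total degree is then $-\max|P|$, taken over $P$ with $h_i(A,\delta(P))\neq0$. The projective dimension is the largest $i$ for which $\Ext^i\neq0$. The regularity is the largest value of $-i-j$ for which $\Ext^i$ is nonzero in total degree $j$. By (\ref{eqn:pipe}), the largest $|P|$ with $\delta(P)=w$ is $\deg\G_w(\mathbf x;\mathbf 0)$.

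\smallskip
\noindent(2) Let $c={\tt deg}(A)$. By (1), $X_A$ is Cohen--Macaulay if and only if $h_i(A,w)=0$ for all $w$ and all $i\neq c$. If $w$ is minimal above $A$, then $h_{\ell(w)}(A,w)=1$. So this condition forces all such $w$ to have length $c$, that is, it forces the poset $\{w\geq A\}$ to be graded. When the poset is graded, $[A,w)$ has dimension $\ell(w)-c-1$, and the condition says that every $[A,w)$ has homology only in its top dimension.

A poset is Cohen--Macaulay when, after adjoining a bottom and a top, it is graded and every open interval has homology only in its top dimension. Here the open intervals starting at the bottom and ending at some $w$ are the $[A,w)$. Those ending at the top are empty or are cones with apex $w_0$. The rest are open Bruhat intervals, which are spheres \cite[Section~2.7]{BB}. So the two conditions agree.

\smallskip
\noindent(3) Let $A=A_1\oplus A_2$, with $A_j\in{\sf ASM}(n_j)$. Write each $A_j$ as a join of permutations. Comparing corner sums shows that $A$ is the join of the permutations $u_1\oplus{\rm id}$ and ${\rm id}\oplus u_2$, where $u_j$ runs over those chosen for $A_j$.

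For a word $Q$, let $Q_1$ consist of its letters $s_k$ with $k<n_1$. Let $Q_2$ consist of those with $k>n_1$, with indices lowered by $n_1$. By Proposition~\ref{prop:KM}, $\delta(Q)\geq A$ if and only if $\delta(Q_1)\geq A_1$ and $\delta(Q_2)\geq A_2$. So $\Delta(Q,A)$ is the join of $\Delta(Q_1,A_1)$, $\Delta(Q_2,A_2)$, and the simplex on the positions of the letter $s_{n_1}$.

Take $Q$ to be a reduced word for some $w\geq A$. If $s_{n_1}$ occurs, then $\Delta(Q,A)$ is a cone, and every $h_i(A,w)$ vanishes by Lemma~\ref{lemma:link}. Otherwise $w=w_1\oplus w_2$ with $w_j\geq A_j$, and the K\"unneth formula gives
\[h_i(A,w_1\oplus w_2)=\sum_{i_1+i_2=i}h_{i_1}(A_1,w_1)\,h_{i_2}(A_2,w_2).\]
Hence both the least and the greatest $i$ with $\Ext^i\neq0$ are additive under direct sum. These are the codimension and the projective dimension. They agree for $A$ if and only if they agree for $A_1$ and for $A_2$.\qed

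\begin{example}
For $A$ as in Example~\ref{ex:running}, the poset $[A,4312)$ has two contractible components, $\{3412\}$ and $\{4123,4132,4213\}$. The nonzero values are
\[h_3(A,4123)=h_4(A,3412)=h_4(A,4312)=1.\]
So $S/I_A$ has projective dimension $4$ and regularity $1$.\qed
\end{example}

\section{The complexity of ASM varieties}

\subsection{Atoms of Bruhat intervals}

For $u\leq v$ in $\Sn$, let $H(u,v)$ be the graph on $[n]$ in which $\{a,b\}$ is an edge if $u\cdot(a,b)$ covers $u$ and is at most $v$. The next lemma appears in the work of E.~Tsukerman and L.~Williams on Bruhat interval polytopes \cite{TW}. We include a proof.

\begin{lemma}\label{lemma:atoms}
The permutation $u^{-1}v$ preserves each component of $H(u,v)$. A spanning forest of $H(u,v)$ has at most $\ell(v)-\ell(u)$ edges.
\end{lemma}
\begin{proof}
Label each cover $g\lessdot g\cdot(a,b)$ by $\{a,b\}$. A set of labels generates a partition of $[n]$ into connected components.

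An interval $[g,g']$ of rank two has exactly two maximal chains \cite[Section~2.7]{BB}. The element $g^{-1}g'$ is a $3$-cycle or a product of two disjoint transpositions. In either case, any two distinct labels of the interval generate the partition into cycles of $g^{-1}g'$. This applies to the two labels of either chain, and to the two lower labels.

Bruhat intervals are shellable, so any two maximal chains of $[u,v]$ are linked by changing one element at a time. Hence all maximal chains generate the same partition $\pi(u,v)$. Its parts are preserved by $u^{-1}v$, and there are at least $n-(\ell(v)-\ell(u))$ of them. It suffices to show that they are the components of $H(u,v)$.

Each edge of $H(u,v)$ labels a step of a maximal chain, so it lies within a part. For the converse, take $u\lessdot u'\leq v$. By induction, $\pi(u,v)$ is generated by the label of $u\lessdot u'$ and the edges of $H(u',v)$. Each of these edges is an upper label of a rank two interval starting at $u$. So its ends are connected by the two lower labels, which are edges of $H(u,v)$.
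\end{proof}

Identify $a\in[n]$ with the point $(a,u(a))$. This point is {\bf northwest} of the cell $(i,j)$ if $a\leq i$ and $u(a)\leq j$. It is {\bf southeast} if $a>i$ and $u(a)>j$. A set of points {\bf crosses} a cell if it contains a point of each kind. If $u\cdot(a,b)$ covers $u$, its corner sum function is smaller than $r_u$ by one on the cells crossed by $\{a,b\}$, and equal to $r_u$ elsewhere.

\begin{lemma}\label{lemma:cross}
If $u\leq v$ and $r_v(i,j)<r_u(i,j)$, then some component of $H(u,v)$ crosses $(i,j)$.
\end{lemma}
\begin{proof}
Some component $K$ contributes more northwest points to $u$ than to $v$. By Lemma~\ref{lemma:atoms}, $u(K)=v(K)$. So the number of southeast points of $K$ minus the number of northwest points is the same for $u$ as for $v$. Hence $K$ also contributes more southeast points to $u$ than to $v$. Both counts are therefore positive for $u$.
\end{proof}

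Let $C$ be a set of cells, each crossed by some pair of points of $u$. Define
\[A(u,C)=u\vee\bigvee_{(i,j)\in C}[i,j,r_u(i,j)-1]_b.\]
The crossing hypothesis puts each triple in the range required in Section~\ref{subsect:asm}. This ASM can be computed in polynomial time, and
\begin{equation}\label{eqn:AuC}
v\geq A(u,C)\quad\text{if and only if}\quad v\geq u\text{ and }r_v(c)<r_u(c)\text{ for all }c\in C.
\end{equation}

\subsection{Configurations}

Write points of $\mathbb R^2$ as $(y,x)$, with $y$ increasing downward. A {\bf strip} is a region $m<y<m+1$ or $m<x<m+1$ with $m\in\mathbb Z$. A {\bf configuration} $\Pi$ consists of the lattice points $\{0,\ldots,N\}^2$ together with finitely many {\bf special} points of $(0,N)^2$, neither of whose coordinates is an integer. We require the special points to be divided into {\bf gadgets}, so that each gadget lies in a strip and no strip meets two gadgets.

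Number the points of $\Pi$ lexicographically by $(y,x)$ to define $\row(a)$, and lexicographically by $(x,y)$ to define $\col(a)$. Let $u$ be the permutation $\row(a)\mapsto\col(a)$. One point precedes another in both numberings exactly when it is smaller in the product order on $\mathbb R^2$. So the covers of $u$ in Bruhat order correspond to the edges of the Hasse diagram of $\Pi$. Each $H(u,v)$ is a subgraph of this diagram.

If no point of $\Pi$ has first coordinate $y$, let $\row(y)$ count the points with smaller first coordinate. Define $\col(x)$ likewise. When both are defined, we identify $(y,x)$ with the cell $(\row(y),\col(x))$.

\begin{lemma}\label{lemma:edges}
\begin{enumerate}
\item An edge of the Hasse diagram either joins two points of one gadget, or is a unit edge of the lattice, or joins a special point $a$ to $\lfloor a\rfloor$ or $\lceil a\rceil$ (rounding both coordinates).
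\item Call the edges within gadgets {\bf long}. Choose at most one long edge from each gadget, and let $v$ be obtained from $u$ by applying these transpositions. Then $v\geq u$, the number of chosen edges is $\ell(v)-\ell(u)$, and $r_u(c)-r_v(c)$ is the number of chosen edges crossing $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent(1) The closed rectangle spanned by an edge contains no lattice point other than its ends. This settles the cases in which an end is a lattice point. If both ends are special, then one side of the rectangle contains no integer. So the ends share a strip, and hence a gadget.

\noindent(2) A gadget occupies a set of consecutive rows, or of consecutive columns, of the matrix of $u$. Transpositions in other gadgets leave these rows or columns unchanged. So the chosen transpositions can be applied one at a time, each is a cover, and each lowers the corner sums on the same cells as it would for $u$.
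\end{proof}

We call the remaining edges {\bf short}. A short edge changes each coordinate by at most $1$.

\subsection{Proof of Theorem~\ref{thm:hard}(1)}

We reduce from the vertex cover problem, which is ${\sf NP}$-complete \cite{Karp}. The edge gadget below imitates the double subdivision of edges used by S.~Poljak \cite{Pol}.

Let $\Gamma$ be a graph with vertex set $[p]$ and edges $e_1,\ldots,e_q$, where $q\geq1$. Let ${\tt vc}(\Gamma)$ be the least size of a vertex cover. Put $M=p+q$, $L=10M$, and $N=L(M+2)$. For each vertex $i$, take the gadget
\[a_i=\bigl(i+\tfrac12,\ Li+\tfrac14\bigr),\qquad b_i=\bigl(L(q+1)+i+\tfrac12,\ Li+\tfrac34\bigr).\]
For each edge $e_j=\{i<i'\}$, take the gadget
\begin{gather*}
f_j=\bigl(Lj+\tfrac15,\ j+\tfrac12\bigr),\qquad g_j=\bigl(Lj+\tfrac25,\ L(p+1)+j+\tfrac12\bigr),\\
h_j=\bigl(Lj+\tfrac35,\ Li+\tfrac L2+j+\tfrac12\bigr),
\end{gather*}
and the three cells
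\[\alpha_j=\bigl(Lj+\tfrac12,\ Li+\tfrac12\bigr),\quad\beta_j=\bigl(Lj+\tfrac3{10},\ Li'+\tfrac12\bigr),\quad\gamma_j=\bigl(Lj+\tfrac3{10},\ \tfrac L2+\tfrac12\bigr).\]
No strip meets two gadgets. Points of different gadgets differ by more than $M$ in some coordinate. The long edges are $a_ib_i$, $f_jg_j$, and $f_jh_j$. Those crossing the three cells are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
cell & $\alpha_j$ & $\beta_j$ & $\gamma_j$\\ \hline
long edges & $a_ib_i,\ f_jh_j$ & $a_{i'}b_{i'},\ f_jg_j$ & $f_jg_j,\ f_jh_j$\\ \hline
\end{tabular}
\end{center}
Let $C$ be the set of all these cells, and let $A=A(u,C)$. Its size is polynomial in $M$.

\begin{proposition}\label{prop:vc}
${\tt deg}(A)=\ell(u)+q+{\tt vc}(\Gamma)$.
\end{proposition}
\begin{proof}
\noindent$(\leq)$ Let $V$ be a vertex cover. Choose $a_ib_i$ for each $i\in V$. For $e_j=\{i<i'\}$, choose $f_jg_j$ if $i\in V$, and $f_jh_j$ otherwise. Every cell of $C$ is crossed by a chosen edge. Lemma~\ref{lemma:edges} and (\ref{eqn:AuC}) give a permutation above $A$ of length $\ell(u)+q+|V|$.

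\noindent$(\geq)$ Take $v\geq A$ of least length, and put $m=\ell(v)-\ell(u)$. By the first part, $m\leq M$. Let $F$ be a spanning forest of $H(u,v)$. By Lemmas~\ref{lemma:atoms} and~\ref{lemma:cross}, $F$ has at most $m$ edges, and each cell of $C$ is crossed by a tree of $F$.

No tree contains long edges from two gadgets. Otherwise it would contain a path of at most $M$ short edges between points of different gadgets.

Let $V=\{i:a_ib_i\in F\}$. Call a tree \emph{vertical} if it contains some $a_ib_i$. Every edge of such a tree changes $x$ by at most $1$, so the tree stays within $M+1$ of the line $x=Li+\frac12$. The only cells of $C$ that it can cross are the $\alpha_j$ and $\beta_j$ on this line, and for these $i\in e_j$.

In any other tree, every edge changes $y$ by at most $1$. So such a tree crosses cells of $C$ for at most one index $j$. Let $m_j$ be the total number of edges in the nonvertical trees that cross $\alpha_j$, $\beta_j$, or $\gamma_j$. Then $|V|+\sum_jm_j\leq m$.

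Since $\gamma_j$ must be crossed, $m_j\geq1$. If $e_j$ is disjoint from $V$, all three of its cells are crossed by nonvertical trees. A short edge cannot cross both $\beta_j$ and $\gamma_j$, and by the table no long edge crosses all three cells. So in this case $m_j\geq2$.

Adding one end of each such $e_j$ to $V$ gives a vertex cover of size at most $|V|+\sum_j(m_j-1)\leq m-q$.
\end{proof}

Proposition~\ref{prop:vc} proves ${\sf NP}$-hardness. The problem is in ${\sf NP}$, because a permutation $w\geq A$ with $\ell(w)\leq k$ is a certificate.

Now suppose the coefficients of $\mathcal C(X_A;\mathbf x)$ are given by a $\#{\sf P}$ function. This polynomial is nonzero and homogeneous of degree ${\tt deg}(A)$. So a monomial of degree greater than $k$, together with one of the objects counted by its coefficient, certifies that ${\tt deg}(A)>k$. Hence ${\sf NP}={\sf coNP}$.\qed

\subsection{The staircase coefficient}

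Let $\kappa(A)$ be the coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ in $\G_A(\mathbf x;\mathbf 0)$. The next lemma is an instance of Knutson's M\"obius inversion for K-classes \cite{Knu09b}.

\begin{lemma}\label{lemma:kappa}
$\displaystyle\kappa(A)=\sgn(w_0)\sum_{v\in\Sn,\ v\geq A}\sgn(v)$. This is also the coefficient of $\G_{w_0}$ in $\G_A$.
\end{lemma}
\begin{proof}
Put $c_w=\sum_{A\leq v\leq w}(-1)^{\ell(w)-\ell(v)}$. The M\"obius function of Bruhat order is $(-1)^{\ell(w)-\ell(v)}$ \cite[Section~2.7]{BB}. So $\sum_{w\leq v}c_w$ is $1$ if $v\geq A$ and $0$ otherwise. By Proposition~\ref{prop:grobner},
\[\G_A=\sum_{P:\,\delta(P)\geq A}\xi^P(1-\xi)^{\St-P},\]
and the same holds with any $w$ in place of $A$. Therefore $\G_A=\sum_wc_w\G_w$. The only plus diagram with $n-i$ pluses in row $i$ for all $i$ is $\St$. So (\ref{eqn:pipe}) gives $\kappa(A)=c_{w_0}$.
\end{proof}

\begin{proposition}\label{prop:hitting}
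Given $E_1,\ldots,E_q\subseteq[p]$, one can construct in polynomial time an ASM $A$ and a sign $\epsilon$, depending only on $p$ and $q$, such that
\[\kappa(A)=\epsilon\sum_D(-1)^{|D|}.\]
The sum is over the sets $D\subseteq[p]$ that meet every $E_j$.
\end{proposition}
\begin{proof}
Let $N=2(p+q)$. For $i\in[p]$ and $j\in[q]$, take the gadgets
\begin{align*}
a_i&=\bigl(i-\tfrac12,\ q+i-\tfrac34\bigr),&b_i&=\bigl(p+q+i-\tfrac12,\ q+i-\tfrac14\bigr),\\
f_j&=\bigl(p+j-\tfrac34,\ j-\tfrac12\bigr),&g_j&=\bigl(p+j-\tfrac14,\ p+q+j-\tfrac12\bigr).
\end{align*}
The long edges are $a_ib_i$ and $f_jg_j$. The first crosses only cells in column $\col(a_i)$, and the second only cells in row $\row(f_j)$. Both cross the cell $(\row(f_j),\col(a_i))$. Let $C$ be the set of these cells with $i\in E_j$. For $V\subseteq[p]$ and $W\subseteq[q]$, let $u_{V,W}$ be obtained from $u$ by applying $a_ib_i$ for $i\in V$ and $f_jg_j$ for $j\in W$.

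We define a second set of cells $B$. For each lattice point $a=(y,x)$ of $\Pi$, it contains
\[\bigl(\row(a),\col(x+\tfrac9{10})\bigr)\text{ if }x<N,\qquad\bigl(\row(y+\tfrac1{10}),\col(a)\bigr)\text{ if }y<N.\]
We call these cells of the first and second kind. We will show that $A=A(u,B\cup C)$ works.

\smallskip
\noindent\emph{Step 1: the permutations $v\geq u$ with $r_v=r_u$ on $B$ are exactly the $u_{V,W}$.}

The cell of the first kind is crossed by the edge from $(y,x)$ to $(y,x+1)$. It is also crossed by the edge from any special point $a'$ to $\lceil a'\rceil=(y,x+1)$. The cell of the second kind is crossed by the edge from $(y,x)$ to $(y+1,x)$. It is also crossed by the edge from $(y,x)$ to any special point $a'$ with $\lfloor a'\rfloor=(y,x)$. So every short edge crosses a cell of $B$.

For each $(i,j)\in B$, the points in row $i$ and in column $j+1$ are lattice points. So no long edge crosses a cell of $B$. By Lemma~\ref{lemma:edges}, each $u_{V,W}$ has the stated property. Conversely, if $v$ has this property, then so does every element of $[u,v]$. Hence $H(u,v)$ has only long edges. These form a matching, so $v=u_{V,W}$ for some $V$ and $W$ by Lemma~\ref{lemma:atoms}.

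\smallskip
\noindent\emph{Step 2: if $B'\subsetneq B$, then $\sum_{v\geq A(u,B'\cup C)}\sgn(v)=0$.}

The condition $v\geq A(u,B'\cup C)$ depends only on the values of $r_v$ on $\mathcal Ess(u)\cup B'\cup C$. Choose $(i,j)\in B-B'$.

Suppose it is of the first kind. Rows $i$ and $i+1$ hold the points $(y,x)$ and $(y,x+1)$, so $i$ is not a descent of $u$. Row $i$ contains no other cell of $B\cup C$: cells of the second kind lie in the rows of the points $(y',N)$, and cells of $C$ lie in the rows of special points. The map $v\mapsto vs_i$ changes $r_v$ only in row $i$. So it is a sign-reversing involution on the terms of the sum.

Suppose it is of the second kind. Columns $j$ and $j+1$ hold the points $(y,x)$ and $(y+1,x)$, so $j$ is not a descent of $u^{-1}$. Column $j$ contains no other cell of $B\cup C$: cells of the first kind lie just before the columns of the points $(0,x')$, and cells of $C$ lie in the columns of special points. Now use $v\mapsto s_jv$.

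\smallskip
\noindent\emph{Step 3: evaluation.}

Inclusion-exclusion over the subsets of $B$, together with Step 2, gives
\[(-1)^{|B|}\sum_{v\geq A}\sgn(v)=\sum_{\substack{v\geq A(u,C)\\ r_v=r_u\text{ on }B}}\sgn(v).\]
By Step 1 and Lemma~\ref{lemma:edges}, the right side is $\sgn(u)\sum(-1)^{|V|+|W|}$. Here $(V,W)$ runs over the pairs such that $W$ contains every $j$ with $E_j\not\subseteq V$. For fixed $V$, the sum over $W$ vanishes unless $E_j\not\subseteq V$ for all $j$, in which case $W=[q]$. Put $D=[p]-V$ and apply Lemma~\ref{lemma:kappa}. The resulting sign depends only on $p$ and $q$, since $u$ and $B$ do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(2)}

Lemma~\ref{lemma:kappa} shows that $\kappa$ is in ${\sf GapP}$. For a formula $\phi$ in conjunctive normal form with variables $\theta_1,\ldots,\theta_m$, let ${\tt gap}(\phi)$ be the number of satisfying assignments with $\theta_1$ true, minus the number with $\theta_1$ false. By the parsimonious Cook--Levin theorem, every ${\sf GapP}$ function is ${\tt gap}$ composed with a polynomial time map; the variable $\theta_1$ selects which of two machines to run.

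We encode ${\tt gap}(\phi)$ as a sum over hitting sets. Compare the $\#{\sf P}$-hardness of the Euler characteristic, proved by B.~Roune and E.~S\'aenz-de-Cabez\'on \cite{RS}. The ground set consists of $\theta_k,\overline\theta_k,\zeta_k$ for $k\in[m]$, and two more elements $\eta,\eta'$. The sets $E_j$ are the clauses of $\phi$, the two-element subsets of each triple $\{\theta_k,\overline\theta_k,\zeta_k\}$, and the two-element subsets of $\{\overline\theta_1,\eta,\eta'\}$.

The sets $D$ containing both $\theta_k$ and $\overline\theta_k$ for some $k$ cancel, by toggling $\zeta_k$ for the least such $k$. Each remaining $D$ contains every $\zeta_k$ and exactly one literal for each $k$, and these literals satisfy $\phi$. Fix such an assignment. If $\theta_1$ is true, then $D$ must contain both $\eta$ and $\eta'$, and the contribution is $1$. If $\theta_1$ is false, then $D$ contains any nonempty subset of $\{\eta,\eta'\}$, and the contribution is $-1-1+1=-1$.

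By Proposition~\ref{prop:hitting}, $\kappa(A)=\epsilon\,{\tt gap}(\phi)$. If $\epsilon=-1$, first exchange $\theta_1$ and $\overline\theta_1$ in $\phi$. This negates ${\tt gap}(\phi)$ and leaves $p$ and $q$ unchanged. So $\kappa$ is ${\sf GapP}$-complete.

The last assertion follows the argument of C.~Ikenmeyer, I.~Pak, and G.~Panova for symmetric group characters \cite{IPP}. If $|\kappa|$ is in $\#{\sf P}$, then the nonvanishing of any ${\sf GapP}$ function is in ${\sf NP}$. So a guessed value of a $\#{\sf P}$ function can be checked with an ${\sf NP}$ oracle, which gives ${\sf P}^{\#{\sf P}}\subseteq{\sf NP}^{\sf NP}$. By Toda's theorem \cite{Toda}, the polynomial hierarchy is contained in ${\sf P}^{\#{\sf P}}$.\qed

\medskip
When $X_A$ is Cohen--Macaulay of codimension $c$, Theorem~\ref{thm:ext} reduces to
\[\G_A=\sum_{w\geq A}(-1)^{\ell(w)-c}h_c(A,w)\,\G_w.\]
Together with Theorem~\ref{thm:perm}, this is free of cancellation, but its multiplicities are Betti numbers. We do not know whether they have a tableau rule in this case.

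\end{document}
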